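\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{length}

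\begin{document}
\title[Generic Vanishing and Beauville's Inequality]{Generic Vanishing and Beauville's Inequality for Irregular Surfaces in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove a generic vanishing theorem with Witt vector coefficients for surfaces in characteristic $p$, with no lifting assumption, and apply it to minimal surfaces of general type. We show that $\chi(\cO_X)\ge \dim\Alb(X)-3$, with equality only for the product of a curve of genus $2$ with another curve. This holds for all such surfaces if $p\ge 11$, for the non-uniruled ones if $p\ge 5$, and for those of maximal Albanese dimension if $p\ge 3$. The three bounds on $p$ are optimal.
\end{abstract}
\maketitle

\section{Introduction}
The Euler characteristic of a complex surface of general type bounds its irregularity. By the work of Castelnuovo and de Franchis, a surface with no pencil of genus at least $2$ satisfies $p_g\ge 2q-3$, that is, $\chi(\cO_X)\ge q-2$. Beauville treated the surfaces that do have such a pencil and arrived at the following statement.

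\begin{theorem}\cite{Beauville82}\label{beauville}
A minimal complex surface $X$ of general type satisfies $\chi(\cO_X)\ge q-3$. Equality holds if and only if $X$ is the product of a curve of genus $2$ and a curve of genus $q-2\ge 2$.
\end{theorem}

From now on the ground field is algebraically closed of characteristic $p>0$, and $q=q(X)$ is the dimension of the Albanese variety. Here even the positivity of $\chi(\cO_X)$ for all surfaces of general type is recent (cf. \cite{Gu16}, \cite{GSZ23}). Wang proved a generic vanishing theorem for surfaces that lift to $W_2(k)$ and deduced the first case of Beauville's classification, under several assumptions.

\begin{theorem}\cite[Theorem 5.2]{Wang15}\label{wang}
Let $X$ be a minimal surface of general type with $\chi(\cO_X)=1$ and $q=4$. Suppose that $p\ge 11$, that $X$ lifts to $W_2(k)$, that the Picard variety has no supersingular factor, and that the Albanese morphism is generically finite and separable onto its image. Then $X$ is a product of two curves of genus $2$.
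\end{theorem}

We prove Theorem \ref{beauville} for every value of $\chi(\cO_X)$, and we determine the characteristics in which it holds.

\begin{thmx}[Theorem \ref{main} and Proposition \ref{examples}]\label{A}
Let $X$ be a minimal surface of general type. Assume one of the following:
\begin{enumerate}
\item[(a)] $p\ge 11$;
\item[(b)] $p\ge 5$ and $X$ is not uniruled;
\item[(c)] $p\ge 3$ and $X$ has maximal Albanese dimension;
\item[(d)] the Albanese morphism is generically finite and separable onto its image.
\end{enumerate}
Then $\chi(\cO_X)\ge q-3$, and equality holds if and only if $X$ is the product of a curve of genus $2$ and a curve of genus $q-2\ge 2$. In each of {\rm (a)}, {\rm (b)} and {\rm (c)}, the difference $\chi(\cO_X)-q$ is unbounded below for every smaller prime $p$.
\end{thmx}

In particular $p_g\ge 2q-4$ in all these cases. Theorem \ref{trichotomy} describes the possible exceptions in small characteristic. It shows that in Theorem \ref{wang} the assumptions on the characteristic, on lifting, on the Picard variety and on separability can all be removed.

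\begin{thmx}[Corollary \ref{chi1}]
Let $X$ be a minimal surface of general type with $\chi(\cO_X)=1$ that is not uniruled. Then $q\le 4$, and $q=4$ if and only if $X$ is a product of two curves of genus $2$.
\end{thmx}

The main step is the inequality of Castelnuovo and de Franchis, which holds for every $p$.

\begin{thmx}[Theorem \ref{cdf}]\label{C}
A minimal surface of general type with no pencil of genus at least $2$ satisfies $\chi(\cO_X)\ge q-2$.
\end{thmx}

Our starting point is the proof of Pareschi and Popa \cite{PP09} over $\mathbb{C}$, which combines generic vanishing with the syzygy theorem of Evans and Griffith. Generic vanishing is false for surfaces in characteristic $p$ \cite{Filipazzi}. Following Hacon and Patakfalvi \cite{HP16} (see also \cite{Baudin23}), we pass to the limit over Frobenius and study the jump loci with a theorem of Pink and Roessler. Two difficulties arise. First, that theorem gives no linearity inside the supersingular part of the Picard variety. There we use Witt vector coefficients and show that the cohomology in degree one is bounded torsion (Theorem \ref{gv}). Baudin \cite{Baudin25} used Witt vectors in a similar way to get around the failure of Grauert--Riemenschneider vanishing. Second, the limit is not finitely generated, so the syzygy theorem does not apply to it. We approximate the limit by a finite complex with a Frobenius structure (Proposition \ref{local}) and prove a syzygy theorem for such complexes that tolerates bounded torsion (Proposition \ref{syzygy}).

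\section{Conventions and preliminaries}
The field $k$ is algebraically closed of characteristic $p>0$, and $\ell\ne p$ is a prime. Surfaces are smooth, projective and connected unless stated otherwise. For a surface $X$ we write $\chi=\chi(\cO_X)$, $A=\Alb(X)$ and $q=\dim A$. Thus $q\le h^1(\cO_X)$, and we make no claim with $h^1(\cO_X)$ in place of $q$. We put $\hat A=\Pic^0(X)_{\rm red}$ and denote by $\cP$ the Poincar\'e bundle on $X\times\hat A$, normalized at a base point of $X$.

\subsection{Surfaces}
A \emph{pencil of genus $b$} is a morphism $f:X\to C$ onto a smooth curve of genus $b$ with $f_*\cO_X=\cO_C$. Its generic fiber is regular and geometrically integral. We denote by $g$ and $\gamma$ the arithmetic and the geometric genus of the geometric generic fiber. That fiber generates the kernel of $A\to{\rm Jac}(C)$ up to isogeny, so
\begin{equation}\label{qbound}
b\le q\le b+\gamma .
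\end{equation}

\begin{theorem}\label{surfaces}
{\rm (a)} \cite{GSZ23} Every surface of general type has $\chi>0$.

{\rm (b)} \cite{Tate52} For every pencil, $p-1$ divides $2(g-\gamma)$.

{\rm (c)} \cite{Szpiro79} If $N$ is a nef and big line bundle on a surface, then $H^1(N^{-m})=0$ for $m\gg0$.

{\rm (d)} \cite{Szpiro81} Let $Y\to C$ be a relatively minimal semistable pencil with smooth generic fiber of genus at least $2$. Then $K_{Y/C}$ is nef, and $K_{Y/C}^2>0$ unless the pencil is isotrivial.
\end{theorem}

\subsection{Abelian varieties and commutative algebra}
\begin{theorem}\cite[Theorem 3.1]{PR04}\label{PR}
Let $Z$ be an irreducible closed subset of an abelian variety $A'$ with $mZ=Z$ for some $m\ge2$. Let $T$ be the largest abelian subvariety with $Z+T=Z$. If $p\nmid m$, then $Z$ is a translate of $T$. If $m$ is a power of $p$, then $Z/T$ lies in a translate of a supersingular abelian subvariety of $A'/T$.
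\end{theorem}

\begin{theorem}\cite{HH92}\label{HH}
Let $(R,\mathfrak m)$ be a complete Noetherian local domain of characteristic $p$, and $R^+$ its integral closure in an algebraic closure of its fraction field. Then $H^i_{\mathfrak m}(R^+)=0$ for $i<\dim R$.
\end{theorem}

\begin{theorem}\cite{EG81}\label{EG}
Let $M$ be a finitely generated non-free module over a regular local ring containing a field. If ${\rm depth}\,M_{\mathfrak p}\ge\min(j,{\rm ht}\,\mathfrak p)$ for all primes $\mathfrak p$, then $M$ has rank at least $j$.
\end{theorem}

\subsection{Witt vector cohomology}
For a line bundle $P$ on a scheme of characteristic $p$, let $W_nP$ be the invertible $W_n\cO$-module whose transition functions are the Teichm\"uller lifts of those of $P$. There are Frobenius maps $W_nP\to W_n(P^p)$ and exact sequences
\begin{equation}\label{Vseq}
0\to W_{n'}(P^{p^n})\xrightarrow{V^n}W_{n+n'}P\to W_nP\to0 .
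\end{equation}
On a perfect scheme, $W_nP$ is flat over $\ZZ/p^n$ with reduction $P$.

Let $y$ be a point of the scheme $\hat A$, not necessarily closed. Choose a perfect field $\kappa\supset k(y)$, and let $P_y$ be the corresponding line bundle on $X_\kappa$. We put
\begin{align*}
H^i_n(y)&=H^i(X_\kappa^{\perf},W_nP_y)=\varinjlim_e H^i(X_\kappa,W_n(P_y^{p^e})),\\
\delta_n(y)&=\len H^2(X_\kappa,W_nP_y)-n\chi .
\end{align*}
Lengths are taken over $W(\kappa)$ and do not depend on $\kappa$. The modules $H^i_n(y)$ have finite length, because $h^i(P_y)$ is bounded on $\hat A$. If $y$ is not killed by a power of $p$, then \eqref{Vseq} and Riemann--Roch give
\begin{equation}\label{delta}
H^0_n(y)=0,\qquad \delta_n(y)=\len H^1(X_\kappa,W_nP_y).
\end{equation}

We compute cohomology with a cover of $X$ by three affine open sets. For a $k$-algebra $D$ and a perfect $k$-algebra $S$ one has $W_n(D\otimes_k S)=W_n(D)\otimes_{W(k)}W(S)$. So the \v{C}ech complexes of $W_n\cP$ on $X_S$ and on $X_S^{\perf}$ commute with base change in the perfect affine $\hat A$-scheme $\Spec S$, and the terms of the second are flat over $W_n(S)$.

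\begin{lemma}\label{usc}
The function $\delta_n$ is upper semicontinuous on $\hat A$.
\end{lemma}
\begin{proof}
Let $\Spec S$ be the perfection of an affine open subset of $\hat A$. The $W(S)$-module $M=H^2(X_S,W_n\cP)$ is finitely generated by \eqref{Vseq}, and $M\otimes W(\kappa)=H^2(X_\kappa,W_nP_y)$. This module has length at least $j$ exactly when the first $j$ Witt components of all elements of the zeroth Fitting ideal of $M$ vanish at $y$.
\end{proof}

Recall that for a surface $Y$, the module $M=H^1(Y,W\cO_Y)$ is the Cartier module of the formal group of $\Pic^0(Y)_{\rm red}$, that $V$ is injective on $M$, and that the $V$-power torsion of $H^2(Y,W\cO_Y)$ has finite length (cf. \cite{Serre58}, \cite[Chapter II]{Illusie79}). Hence
\begin{equation}\label{serre}
M/V^nM\hookrightarrow H^1(Y,W_n\cO_Y)\quad\text{has cokernel of bounded length.}
\end{equation}
Fix an embedding of the group of roots of unity of $k$ in $\overline{\QQ}_\ell^{\,*}$. A point $P\in\hat A(k)$ of finite order prime to $p$ then defines a $\overline{\QQ}_\ell$-local system of rank one on $X$. Let $h(P)$ be the dimension of its first cohomology group.

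\begin{lemma}\label{betti}
The integer $h(P)$ depends only on the group generated by $P$. If $P\ne0$, then $\delta_n(P)+\delta_n(-P)=nh(P)+O(1)$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Let $m$ be the order of $P$, let $Y\to X$ be the associated $\mu_m$-cover, and let $J=\Pic^0(Y)_{\rm red}$. The characteristic polynomial of a generator of $\mu_m$ on $J$ has integer coefficients. So every faithful character of $\mu_m$ has the same multiplicity $h(P)$, both in $H^1_{\et}(Y,\overline{\QQ}_\ell)$ and in the Dieudonn\'e module of $J$. This proves the first assertion.

The eigenspaces of $H^1(Y,W_n\cO_Y)$ are the modules $H^1(X,W_n(P^j))$ for $j\in\ZZ/m$. Let $a_j$ be the dimension of the corresponding eigenspace of $M/VM={\rm Lie}\,J$. By \eqref{serre}, $\delta_n(\pm P)=\sum_{i<n}a_{\pm p^i}+O(1)$. Let $I\subset(\ZZ/m)^*$ be the subgroup generated by $p$. The sets $I$ and $-I$ define direct factors of $J[p^\infty]$ of height $|I|h(P)$ and of dimensions $\sum_{j\in I}a_{j}$ and $\sum_{j\in I}a_{-j}$. An invariant polarization makes each of them isogenous to the Serre dual of the other. So the two dimensions add up to $|I|h(P)$.
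\end{proof}

\section{Generic vanishing without a lifting}\label{s3}
In this section $X$ satisfies the following condition:
\begin{quotation}
$(*)$\quad $X$ is a minimal surface of general type over $k=\overline{\FF}_p$ with no pencil of genus at least $2$.
\end{quotation}
Then the map $X\to\hat T$ dual to an abelian subvariety $T\subset\hat A$ of dimension at least $2$ is generically finite, because its image generates $\hat T$. Let $B\subset\hat A$ be the largest supersingular abelian subvariety. We choose an even power $Q=p^s$ such that $X$, its base point, its affine cover and $B$ are defined over $\FF_Q$, and such that the Frobenius endomorphism of $B$ is multiplication by $\sqrt Q$.

\begin{theorem}\label{gv}
Assume $(*)$. Let $y\ne0$ be a point of $\hat A$ whose closure contains $0$.
\begin{enumerate}
\item[(a)] If the image of $y$ in $\hat A/B$ lies on no abelian subvariety of dimension at most $1$, then $H^1_n(y)=0$ for all $n$.
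\item[(b)] If $y\in B$, then the length of $H^1_n(y)$ is bounded independently of $n$ and $y$.
\item[(c)] If $y$ is the generic point of an abelian subvariety, then $\len H^2_n(y)\le n\chi+O(1)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

The proof needs two lemmas. The first is a twisted form, for surfaces, of the generic vanishing theorem of \cite{HP16}.

\begin{lemma}\label{nilpotent}
Let $Y$ be a surface over an algebraically closed field $\kappa$ of characteristic $p$, let $T$ be an abelian variety, and let $a:Y\to\hat T$ be generically finite. Let $P$ be a numerically trivial line bundle on $Y$, and $P_t$ the line bundle given by the generic point $t$ of $T$. Then some iterate of Frobenius is zero on $H^1(Y_{\kappa(t)},P\otimes P_t)$.
\end{lemma}
\begin{proof}
Let $\mathcal M$ be the line bundle on $Y\times T$ obtained by twisting the pullback of the Poincar\'e bundle by $P$. Let $\Fr^e:Y_e\to Y$ be the $e$-th $\kappa$-linear Frobenius, let $\mathcal M_e$ be the pullback of $\mathcal M$ to $Y_e\times T$, and put $\mathcal R_e=R^1p_{T,*}\mathcal M_e$. It suffices to show that $\mathcal R_0\to\mathcal R_e$ is zero for $e\gg0$. Choose an ample $L$ on $T$ such that $\mathcal R_0\otimes L$ is globally generated, and let $\widehat L$ be its Fourier--Mukai transform. Since $p_{T,*}\mathcal M_e=0$, the two Leray spectral sequences give
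$$H^0(T,\mathcal R_e\otimes L)=H^1(Y_e,\Fr^{e,*}(P\otimes a^*\widehat L)).$$
We show that this group vanishes for $e\gg0$.

We have $\phi_L^*\widehat L\cong (L^{-1})^{\oplus h^0(L)}$ by \cite[Proposition 3.11]{Mukai81}. Factor $\phi_L$ into a purely inseparable isogeny $T\to T'$ and an \'etale isogeny $T'\to\hat T$. A power of the absolute Frobenius of $T'$ factors through $T\to T'$. So on the \'etale Galois cover $Y'=Y\times_{\hat T}T'$, some Frobenius pullback of $P\otimes a^*\widehat L$ is a sum of copies of $N^{-1}$, where $N$ is nef and big on each component. By Theorem \ref{surfaces}(c), $H^0$ and $H^1$ of $N^{-p^e}$ vanish for $e\gg0$. The Hochschild--Serre spectral sequence now gives the vanishing on $Y$.
\end{proof}

The second lemma uses Pardini's covering trick \cite{Pardini05}.

\begin{lemma}\label{count}
Assume $(*)$. Every nonzero abelian subvariety $T\subset\hat A$ contains a point $P\ne0$ of order prime to $p$ with $h(P)=0$.
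\end{lemma}
\begin{proof}
Put $t=\dim T$. For $m$ prime to $p$, let $a_m:X_m\to\hat T$ be the base change of $a_1:X\to\hat T$ by multiplication by $m$. Then $X_m$ is connected and $2q(X_m)=\sum_{P\in T[m]}h(P)$. As $T[m]$ has $m^{2t}$ elements, it suffices to prove that $q(X_m)=O(m^{2t-2})$.

If $t=1$, the Stein factorizations of the $a_m$ are pencils of genus $1$ with the same fibers, and \eqref{qbound} applies. Let $t\ge2$, and let $H$ be very ample on $\hat T$. By Bertini's theorem, the preimage in $X_m$ of a general member of $|H|$ is a multiple of an integral curve $D$, and $D^2>0$. No nonconstant morphism contracts $D$, by the Hodge index theorem. So $D$ generates $\Alb(X_m)$, and $q(X_m)\le p_a(D)$. The pullback of $a_1^*H$ to $X_m$ is numerically $m^2a_m^*H$. Since $K_X$ is nef,
$$2p_a(D)-2\le m^{2t-2}K_X\cdot a_1^*H+m^{2t-4}(a_1^*H)^2.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{gv}]
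(a) It is enough to treat $n=1$. The closures of the sets $\{p^iy\mid i\ge j\}$ decrease with $j$, so they stabilize to a closed set $Y$ with $pY=Y$. Let $Z$ be a component of $Y$. Then $p^jZ=Z$ for some $j>0$, and every nonempty open subset of $Z$ contains $p^iy$ for infinitely many $i$. In particular $0\in Z$. Let $T$ be the largest abelian subvariety stabilizing $Z$. Theorem \ref{PR} gives $Z\subset B+T$. Since the closure of $y$ is irreducible and contains $0$, also $y\in B+T$. Hence $\dim T\ge2$, and $X\to\hat T$ is generically finite.

Apply Lemma \ref{nilpotent} with $P$ given by a geometric generic point of $Z$. As $Z+T=Z$, some iterate of Frobenius kills $H^1(P_z)$ for the generic point $z$ of $Z$. By generic base change, the same holds for all $z$ in a dense open subset of $Z$. Infinitely many $p^iy$ lie in this subset, so $H^1_1(y)=\varinjlim H^1(P_y^{p^i})=0$.

(b) Consider the set
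$$\Sigma=\{0\}\cup\{z\in B\mid \delta_n(z)+\delta_n(-z)\ge n\text{ for all positive multiples $n$ of $s$}\},$$
which is closed by Lemma \ref{usc}. For $z\in B$ we have $\delta_n(Qz)=\delta_n(z)$, because $z$ and $Qz$ are conjugate under an automorphism of $\kappa$ over $\FF_Q$. So for $z\ne0$, \eqref{Vseq} and \eqref{delta} show that $\delta_n(z)$ is subadditive on the multiples $n$ of $s$. Closed points of $B$ have order prime to $p$. By Lemma \ref{betti} and Fekete's lemma, a closed point $P\ne0$ of $B$ lies in $\Sigma$ if and only if $h(P)\ge1$.

We claim that $0$ is isolated in $\Sigma$. Let the components of $\Sigma$ be defined over $\FF_{Q'}\supset \FF_Q$, and choose a prime $m$ not dividing $p(\sqrt{Q'}-1)$. For $j\equiv1\pmod{m-1}$, the group $B(\FF_{Q'^j})$ is killed by $(\sqrt{Q'})^{j}-1$, which is prime to $m$. The points of $\Sigma$ over these fields are dense in $\Sigma$ by the Lang--Weil estimate, and they satisfy $h(mP)=h(P)$. Thus $m\Sigma\subset\Sigma$. Among the components through $0$ of largest dimension, one is therefore preserved by a power of $m$. It is an abelian subvariety by Theorem \ref{PR}, and it is zero by Lemma \ref{count}. This proves the claim, and so $y\notin\Sigma$.

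Since $B$ is Noetherian, there is a constant $c$ such that the conditions with $n\le c$ suffice to define $\Sigma$. So $\delta_{n_0}(y)<n_0$ for some multiple $n_0\le c$ of $s$. As $\delta_{n_0}(Q^ey)=\delta_{n_0}(y)$ for all $e$, we get $\len H^1_{n_0}(y)<n_0$. Now $R\Gamma(X_\kappa^{\perf},WP_y)$ is $p$-complete, and modulo $p$ its cohomology is finite dimensional and lies in degrees $1$ and $2$. It is therefore represented by a map of finite free $W(\kappa)$-modules. Its Smith normal form gives $e_i\in\mathbb N\cup\{\infty\}$ with $\len H^1_n(y)=\sum_i\min(e_i,n)$ for all $n$. Taking $n=n_0$, we find $\sum_i e_i<n_0\le c$.

(c) Lemma \ref{count} gives a specialization $P\ne0$ of $y$ with $h(P)=0$. By Lemmas \ref{usc} and \ref{betti}, $\delta_n(y)\le\delta_n(P)=O(1)$. Multiplication by $p$ fixes the point $y$, so $H^2_n(y)$ is a direct limit of modules of length $n\chi+\delta_n(y)$.
\end{proof}

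\section{Irrational fibrations of surfaces of general type}
In this section $k$ is arbitrary, $X$ is minimal of general type, and $f:X\to C$ is a pencil of genus $b\ge2$ with general fiber $F$. Note that $g\ge2$.

\begin{proposition}\label{fibered}
{\rm (a)} If $\gamma\ge2$, then $\chi\ge(b-1)(\gamma-1)$. If equality holds and $q=b+\gamma$, then $X\cong C\times F$.

{\rm (b)} If $\gamma=1$, then $\chi\ge(b-1)/\sqrt3$. If moreover $g\ge3$, then $\chi\ge b-1$.

{\rm (c)} If $\gamma=0$ and $g\ge5$, then $\chi\ge b-1$.
\end{proposition}

As in \cite{Beauville82}, we estimate both terms of Noether's formula $12\chi=K_X^2+c_2(X)$.

\begin{lemma}\label{c2}
We have $c_2(X)\ge4(b-1)(\gamma-1)$. If equality holds and $g=\gamma$, then $f$ is smooth.
\end{lemma}
\begin{proof}
Choose a purely inseparable cover $C'\to C$ such that the normalization $Y$ of $X\times_CC'$ has smooth generic fiber over $C'$. Let $\tilde Y$ be the minimal resolution of $Y$, and $m_t$ the number of components of the fiber $\tilde Y_t$. Write $e$ for the $\ell$-adic Euler characteristic. Since $b_1(\tilde Y_t)\le2\gamma$, the Grothendieck--Ogg--Shafarevich formula gives
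$$e(\tilde Y)-4(b-1)(\gamma-1)\ge\sum_t\bigl(e(\tilde Y_t)-2+2\gamma\bigr)\ge\sum_t(m_t-1).$$
The difference $e(\tilde Y)-e(Y)$ is at most the number of exceptional curves, hence at most $\sum_t(m_t-1)$. Finally $e(Y)=c_2(X)$, because $Y\to X$ is a universal homeomorphism.

If $g=\gamma$, take $C'=C$. In case of equality, each fiber is a multiple $jD$ of an integral curve with $b_1(D)=2g$. Since $2p_a(D)-2=(2g-2)/j$, this forces $j=1$ and $D$ smooth.
\end{proof}

\begin{lemma}\label{psef}
Put $x=\chi/(b-1)$.

{\rm (a)} The class $K_X-\lambda f^*K_C$ is pseudo-effective for $\lambda=\frac12\bigl(1+\frac{1+x}{g}\bigr)$.

{\rm (b)} If $\gamma\ge1$, then $K_{X/C}$ is pseudo-effective and $K_X\cdot K_{X/C}\ge4(b-1)(\gamma-1)$.
\end{lemma}
\begin{proof}
(a) Modulo torsion, $R^1f_*\omega_X$ is $\omega_C$. So $\chi(f_*\omega_X)\ge\chi+b-1$, and $f_*\omega_X$ has slope $\mu\ge\lambda(2b-2)$. By Riemann--Roch, its $e$-th Frobenius pullback has an invertible subsheaf of degree $d_e=\lfloor p^e\mu\rfloor-b$. This gives an effective divisor on the base change of $X$, whose pushforward to $X$ is numerically $p^eK_X-d_eF$. Now let $e\to\infty$.

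(b) Choose a finite cover $C'\to C$ over which the normalized generic fiber is smooth and has semistable reduction. Let $\tilde Y$ be the minimal resolution of the normalization of $X\times_CC'$, with its map $\pi$ to $X$. The conductor formula and the minimality of the resolution show that $\pi^*K_{X/C}-K_{\tilde Y/C'}$ is effective. Let $N$ be the pullback to $\tilde Y$ of the relative canonical class of the relatively minimal model. Then $\pi^*K_{X/C}-N$ is effective. Moreover $N$ is nef, by Theorem \ref{surfaces}(d) if $\gamma\ge2$ and by the canonical bundle formula if $\gamma=1$. So $K_{X/C}$ is pseudo-effective, and
$$\pi^*K_X\cdot\pi^*K_{X/C}\ge\pi^*K_X\cdot N\ge\pi^*f^*K_C\cdot N=4(b-1)(\gamma-1)\deg\pi.\qedhere$$
\end{proof}

\begin{lemma}\label{K2}
If $K_X-\lambda f^*K_C$ is pseudo-effective and $0\le\lambda\le1$, then
$$K_X^2\ge4\lambda(b-1)\bigl(g-2+\sqrt{2g-1}\bigr).$$
\end{lemma}
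\begin{proof}
Put $\beta=2b-2$, $\epsilon=K_X\cdot F=2g-2$, $\rho=\sqrt{1+\epsilon}$ and $\mu=2\lambda/(1+\rho)$. We show that $K_X-\mu\beta F$ is nef. It suffices to test it on an integral curve $D$ with $d=D\cdot F\ge1$. By Zariski decomposition, $K_X-\lambda\beta F\equiv cD+D'$, where $c\ge0$, $D'$ is pseudo-effective and $D'\cdot D\ge0$. Intersecting with $F$ gives $c\le\epsilon/d$. Since $p_a(D)\ge b$, we have $D^2\ge\beta-K_X\cdot D$. Intersecting with $D$ thus gives $(1+c)K_X\cdot D\ge\lambda\beta(d+c)$. Hence
$$K_X\cdot D\ge\lambda\beta\,\frac{d^2+\epsilon}{d+\epsilon}\ge\mu\beta d,$$
where the last step follows from $(1+\rho)(d^2+\epsilon)-2d(d+\epsilon)=(\rho-1)(d-\rho-1)^2$.

Now $(K_X-\lambda\beta F)\cdot(K_X-\mu\beta F)\ge0$ gives $K_X^2\ge(\lambda+\mu)\beta\epsilon=\lambda\beta(\epsilon+2\rho-2)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fibered}]
(a) We have $K_X^2=K_X\cdot K_{X/C}+4(b-1)(g-1)$. By Lemmas \ref{c2} and \ref{psef}(b),
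$$12\chi\ge4(b-1)(g-1)+8(b-1)(\gamma-1)\ge12(b-1)(\gamma-1).$$
If equality holds, then $g=\gamma$, $f$ is smooth and $K_{X/C}^2=0$. By Theorem \ref{surfaces}(d), $f$ is an \'etale fiber bundle with finite monodromy group $\Gamma\subset{\rm Aut}(F)$. If also $q=b+\gamma$, then $\Gamma$ acts trivially on $H^1_{\et}(F,\QQ_\ell)$, and so $\Gamma$ is trivial.

(b) We have $c_2(X)\ge0$, and Lemma \ref{K2} applies with $\lambda=1$. Thus $3\chi\ge(b-1)(g-2+\sqrt{2g-1})$.

(c) Suppose that $x=\chi/(b-1)<1$. Then the number $\lambda$ of Lemma \ref{psef}(a) lies in $[0,1]$. Since $\sqrt{2g-1}\ge3$, Lemmas \ref{c2} and \ref{K2} give
$$12x+4\ge \frac{K_X^2}{b-1}\ge2\Bigl(1+\frac{1+x}{g}\Bigr)(g+1)\ge14+2x.$$
This contradicts $x<1$.
\end{proof}

\section{Surfaces with no pencil of genus at least $2$}
The goal of this section is the following theorem.

\begin{theorem}\label{cdf}
Let $X$ be a minimal surface of general type with no pencil of genus at least $2$. Then $\chi\ge q-2$.
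\end{theorem}

We begin with the syzygy theorem. Its proof is modelled on the purity of the $p$-rank stratification (cf. \cite{dJO00}).

Let $R$ be a complete Noetherian local domain of characteristic $p$ and dimension $d\ge1$. Let $o$ and $\eta$ be the closed and the generic point of $\Spec R^+$. Let $G=(G_2\to G_1\to G_0)$ be a complex of finite free $W_n(R^+)$-modules. Let $\tau:G\to G$ be a chain map that is semilinear for a positive power of Frobenius. The fixed ring $\mathbb W$ of this power is the ring of Witt vectors of length $n$ of a finite field. For $y\in\Spec R^+$ the field $k(y)$ is algebraically closed, and we put
$$G(y)=G\otimes W_n(k(y)),\qquad H_i(y)=H_i(G(y)^{\tau=1}).$$
By the theorems of Fitting and Lang, $G(y)^{\tau=1}$ is a complex of finite free $\mathbb W$-modules, and $H_i(y)\otimes_{\mathbb W}W_n(k(y))$ is the largest submodule of $H_i(G(y))$ on which $\tau$ is bijective. Let $r(y)$ be the largest rank of a free $\mathbb W$-submodule of $H_2(y)$.

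\begin{proposition}\label{syzygy}
Let $c\ge0$ and $n>2c$. Suppose that $H_0(y)=0$ and $p^cH_1(y)=0$ for all $y\ne o$. If $j\in\{0,1\}$ and $H_j(o)$ has a nonzero free submodule, then
$$r(\eta)\ge r(o)+d-2+j.$$
\end{proposition}
\begin{proof}
Let $y\ne o$, and let $Z$ be its reduced closure. Then $Z=\Spec (R/\mathfrak p)^+$ for a prime $\mathfrak p$ of $R$, and the local rings of $Z$ are strictly henselian. In Witt coordinates, $1-\tau$ is an \'etale surjective endomorphism of an affine space over $Z$. So we have an exact sequence of complexes of Zariski sheaves
$$0\to\cK\to G\otimes W_n\cO_Z\xrightarrow{1-\tau}G\otimes W_n\cO_Z\to0,$$
and the stalk of $\cK$ at $z$ is $G(z)^{\tau=1}$. We place $G_i$ in cohomological degree $2-i$. By Theorem \ref{HH},
\begin{equation}\label{depth}
\mathbb H^i_{o}(Z,\cK)=0\quad\text{for }i<\dim Z.
\end{equation}
For $z\in Z$, the group $H_2(z)$ consists of the elements of $H_2(y)$ whose coordinates lie in $\cO_{Z,z}$. In particular $r(z)\le r(y)$. Since $(R/\mathfrak p)^+$ is a union of normal Noetherian domains, $H_2(o)$ is the intersection of the $H_2(z)$ over the points $z$ whose closure has dimension $\dim Z-1$.

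We claim that if $\dim Z>2-j$, then $r(z)<r(y)$ for one of these points $z$. The proposition follows by applying the claim repeatedly, starting from $\eta$.

Suppose that the claim fails. By the hypotheses and the Smith normal form, $H_2(y)$ is the sum of a free module and a module killed by $p^c$. Free $\mathbb W$-modules are injective, so every submodule of $H_2(y)$ that contains a free module of rank $r(y)$ contains $p^cH_2(y)$. Hence $p^cH_2(y)\subset H_2(o)$. Thus the quotient of $\mathcal H^0(\cK)$ by the constant sheaf $H_2(o)$ is killed by $p^c$. A constant sheaf on the irreducible space $U=Z\setminus\{o\}$ is flasque. On $U$ we also have $p^c\mathcal H^1(\cK)=0$ and $\mathcal H^2(\cK)=0$. It follows that $p^{2c}$ kills $\mathbb H^i(U,\cK)$ for $i\ge1$. But by \eqref{depth}, $H_j(o)=\mathbb H^{2-j}(Z,\cK)$ injects into $\mathbb H^{2-j}(U,\cK)$. This contradicts $n>2c$.
\end{proof}

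Now assume $(*)$ and keep the notation of Section \ref{s3}. Put
$$\sigma=\dim H^1_{\et}(X,\QQ_p),\qquad u=\dim H^2_{\et}(X,\QQ_p),\qquad d=q-\sigma .$$
Thus $\sigma$ is the $p$-rank of $A$. In the next two proofs we work with the models of $X$ and $\hat A$ over $\FF_Q$. We write $\Fr$ for the $Q$-Frobenius, and $\Ver=Q/\Fr$ for the Verschiebung of $\hat A$. Then
\begin{equation}\label{FV}
(\Fr_X\times1)^*\cP\cong(1\times\Ver)^*\cP .
\end{equation}
The formal group of $\hat A$ is a product $\cG'\times\cG$. Here $\cG'$ has dimension $\sigma$ and $\Ver$ is an automorphism of it, while $\cG$ has dimension $d$ and $\Ver$ is topologically nilpotent on it.

\begin{proposition}\label{local}
Assume $(*)$ and $d\ge1$. Then $\chi\ge u+d-2$. If $\sigma\ge1$, then $\chi\ge u+d-1$.
\end{proposition}
\begin{proof}
Write $\cG={\rm Spf}\,R$ with $R=\FF_Q[[t_1,\dots,t_d]]$, in such a way that $t_1,\dots,t_m$ define the formal group of $B$. Let $o$ and $\eta$ be the closed and the generic point of $\Spec R$. A point $y\ne o$ maps to a nonzero point of $\hat A$ that specializes to $0$. If $B'\supset B$ is an abelian subvariety with $\dim B'/B\le1$, then $B'/B$ is ordinary, so $\cG\cap B'$ is the formal group of $B$. Also the Zariski closure of $\cG$ in $\hat A$ is a nonzero abelian subvariety. So Theorem \ref{gv} and \eqref{delta} give a constant $c\ge1$ such that, for all $n$,
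\begin{equation}\label{input}
\begin{aligned}
&H^0_n(y)=0\ \text{ and }\ p^cH^1_n(y)=0&&\text{for }y\ne o,\\
&H^1_n(y)=0&&\text{for }y\notin V(t_1,\dots,t_m),\\
&\len H^2_n(\eta)\le n\chi+c.
\end{aligned}
\end{equation}
Fix $n>2c$. Put $S=R^{\perf}$ and $\Lambda=W_n(S)$. The isogenies $\Fr$ and $\Ver$ of $\cG$ induce automorphisms $\varphi$ and $\psi$ of $S$ and of $\Lambda$, and $\varphi$ is a power of Frobenius. For a complex $L$ of flat $\Lambda$-modules and $y\in\Spec S$, write $L(y)=L\otimes_\Lambda W_n(k(y))$.

Let $K$ and $\cC$ be the \v{C}ech complexes of $W_n\cP$ on $X_S$ and on $X_S^{\perf}$. Then $\cC$ is a complex of flat $\Lambda$-modules in degrees $0,1,2$, and $\cC(y)$ computes $H^*_n(y)$ up to extension of scalars. By \eqref{FV}, pullback by $\Fr_X^e$ gives maps $K\to\psi^{e,*}K$ and isomorphisms $\iota_e:\cC\to\psi^{e,*}\cC$, and $\cC=\varinjlim\psi^{e,*}K$.

By an \emph{approximation} we mean a complex of finite free $\Lambda$-modules in degrees $0,1,2$ together with a chain map to $\cC$. Lazard's theorem, applied successively in the three degrees, shows that $\cC$ is the filtered colimit of its approximations. We will construct an approximation $L$ and a map $L\to\varphi^{e,*}L$, and then apply Proposition \ref{syzygy} to the dual of $L$.

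\smallskip\noindent
\textit{Step 1. There is an approximation $\alpha:L\to\cC$ with two properties. The maps $H^i(L(o))\to H^i(\cC(o))$ are surjective. For every approximation $\alpha':L'\to\cC$ and all $e\gg0$, there is $v:L'\to\psi^{e,*}L$ such that $\psi^{e,*}(\alpha)\circ v$ is homotopic to $\iota_e\circ\alpha'$.}

By \eqref{Vseq}, $K$ is an iterated extension of perfect complexes over $S=\Lambda/p$, and $S$ has a resolution by free $\Lambda$-modules of rank one. So there is a quasi-isomorphism $\tilde L\to K$, where $\tilde L$ consists of finite free modules in degrees at most $2$. Let $L\subset\tilde L$ be the subcomplex of terms of degree at least $0$. The group $H^i(\cC(o))$ is the direct limit of the finite group $H^i(\tilde L(o))$ under an endomorphism, so it is a quotient of that group. For $i\ge0$ it is thus a quotient of $H^i(L(o))$. Next, $\alpha'$ factors through $\psi^{e,*}K$ for $e\gg0$. Up to homotopy it lifts to $\psi^{e,*}\tilde L$, and the lift lands in $\psi^{e,*}L$.

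\smallskip\noindent
\textit{Step 2. There is a map of approximations $L\to L_0$ such that the images $I^i(y)$ of $H^i(L(y))\to H^i(L_0(y))$ satisfy}
\begin{equation}\label{images}
I^0(y)=0\ \text{ and }\ p^cI^1(y)=0\ \text{ for all }y\ne o,\qquad \len I^2(\eta)\le n\chi+c .
\end{equation}

At any one point $y$ this can be achieved, by \eqref{input} and because $H^i(L(y))$ has finite length. The differentials of $L(y)$ have Smith normal forms, which spread out over a dense affine open subset of the closure of $y$. Over that subset, their kernels are finitely generated and commute with passage to points. So the first two conditions hold on a dense open subset of the closure of $y$. They persist under further maps of approximations, and we conclude by Noetherian induction.

\smallskip\noindent
\textit{Step 3. There are maps of approximations $L_0\to L_1\to\dots\to L_m$ and an integer $a$ such that, in the derived category, $[t_i]^a$ times the map $L_{i-1}\to L_i$ factors through a finite free module placed in degree $2$.}

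The complex $\cC/p$ is the base change of a complex $\cC_R$ of flat $R$-modules, namely the \v{C}ech complex of $\cP$ on $X^{\perf}\times\Spec R$. Let $i\le m$. By \eqref{input}, $\cC_R\otimes k(y)$ has no cohomology in degrees $0$ and $1$ when $t_i(y)\ne0$. The same then holds for $\cC_R\otimes M$ for every $R[1/t_i]$-module $M$. This follows by Noetherian induction on the support, using the inclusions $R/\mathfrak p\subset k(\mathfrak p)$. Filtering by powers of $p$, we get the same statement for $\cC\otimes M$ and every $\Lambda[1/[t_i]]$-module $M$. So $\cC[1/[t_i]]$ is quasi-isomorphic to a flat module in degree $2$. By Lazard's theorem, the map from $L_{i-1}$ to it factors through a finite free module in degree $2$. Clearing denominators and using that $\cC$ is the colimit of its approximations, we obtain $L_i$.

Put $J_i=([t_1]^{a+1},\dots,[t_i]^{a+1})\subset\Lambda$, so that $J_0=0$.

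\smallskip\noindent
\textit{Step 4. For $e\gg0$, the complexes $\varphi^{e,*}L$ and $\psi^{e,*}L$ are equal modulo $J_m$.}

Fix $N$. For $e\gg0$ we can write $\Ver^e=\theta\circ\Fr^N$ on $\cG$, since $\Ver$ is topologically nilpotent. As $\Fr=\Ver$ on $B$, the endomorphisms $\theta$ and $\Fr^{e-N}$ agree on the formal group of $B$. Hence $\varphi^e\equiv\psi^e$ on $R$ modulo $(t_1^{Q^N},\dots,t_m^{Q^N})$. Taking roots, we see that each $x\in S$ satisfies $\varphi^e(x)\equiv\psi^e(x)$ modulo $(t_1^{a+1},\dots,t_m^{a+1})$ for $e\gg0$. Then $\varphi^e[x]\equiv\psi^e[x]$ modulo $(p,J_m)$, so the $p^{n-1}$-th powers of these elements are congruent modulo $J_m$. The elements $[x]^{p^{n-1}}$ generate $\Lambda$ additively. So $\varphi^e$ and $\psi^e$ agree modulo $J_m$ on the finitely many matrix entries of $L$, once $e$ is large.

\smallskip\noindent
\textit{Step 5. For $e\gg0$ there is a chain map $w:L\to\varphi^{e,*}L$ that factors through $L\to L_0$, such that $\alpha(o)\circ w(o)$ is homotopic to $\iota_e(o)\circ\alpha(o)$.}

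We lift an approximate solution one variable at a time, in the manner of Tougeron and Elkik (cf. \cite{Elkik73}). Put $M=\varphi^{e,*}L$, so that $M(o)=L(o)$. Steps 1 and 4, with $L'=L_m$, give a map $w_m:L_m\to M/J_mM$. Suppose that $w_i:L_i\to M/J_iM$ is given, and put $M'=M/J_{i-1}M$. The element $[t_i]$ is a nonzerodivisor on the terms of $M'$. Let $\partial:M'/[t_i]^{a+1}\to M'[1]$ be the connecting map. The obstruction to lifting the composite
$$L_{i-1}\to L_i\xrightarrow{w_i}M'/[t_i]^{a+1}\to M'/[t_i]$$
to $M'$ is the restriction of $[t_i]^a\,\partial\circ w_i$ to $L_{i-1}$. It vanishes by Step 3, because $M'[1]$ lies in degrees at most $1$. So there is $w_{i-1}:L_{i-1}\to M'$ that agrees at $o$ with the restriction of $w_i$, up to homotopy. Let $w$ be the restriction of $w_0$ to $L$. The required homotopy comes from Step 1.

\smallskip\noindent
\textit{Step 6. Conclusion.}
Let $G_i=\Hom_\Lambda(L^i,W_n(R^+))$, and let $\tau$ be the $\varphi^e$-semilinear map given by the transpose of $w$. The rings $W_n(k(y))$ are self-injective, so $H_i(G(y))$ is dual to $H^i(L(y))$. Since $w$ factors through $L_0$, the part of $H_i(G(y))$ on which $\tau$ is bijective embeds in the dual of $I^i(y)$. By \eqref{images}, the hypotheses of Proposition \ref{syzygy} at $y\ne o$ hold, and $n\,r(\eta)\le n\chi+c$. Thus $r(\eta)\le\chi$.

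By Steps 1 and 5, the dual of
$$H^i(\cC(o))\otimes W_n(k)=H^i_{\et}(X_k,\ZZ/p^n)\otimes W_n(k)$$
is a submodule of $H_i(G(o))$ on which $\tau$ is bijective. So $H_0(o)$, $H_1(o)$ and $H_2(o)$ contain free modules of ranks $1$, $\sigma$ and $u$. Now apply Proposition \ref{syzygy} with $j=0$, and also with $j=1$ if $\sigma\ge1$.
\end{proof}

On the factor $\cG'$ the argument of \cite{PP09} applies directly.

\begin{proposition}\label{mult}
Assume $(*)$ and $\sigma\ge2$. Then $u\ge2\sigma-3$.
\end{proposition}
\begin{proof}
Write $\cG'={\rm Spf}\,R'$, and let $\psi$ be the automorphism of $R'$ given by $\Ver$. Let $K$ be the minimal complex of finite free $R'$-modules that represents $R\Gamma(X_{R'},\cP)$. By \eqref{FV} we have a map $K\to\psi^*K$, which we view as a $\psi^{-1}$-semilinear endomorphism $v$ of $K$. The Artinian quotients of $R'$ are finite, so $v^{N!}$ converges to an $R'$-linear idempotent. Its image $E$ is a direct summand of $K$ on which $v$ is bijective. Hence $E$ is also a direct summand of $\varinjlim\psi^{e,*}K$, and $H^i(E\otimes k(y))$ is a direct summand of $H^i_1(y)$ after extension of scalars. At the closed point, $E$ reduces to the part of $H^*(X,\cO_X)$ on which Frobenius is bijective. So $E^0=R'$, and the Euler characteristic of $E$ is that of $H^*_{\et}(X_k,\FF_p)$, namely $1-\sigma+u$.

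By \eqref{delta}, $H^0(E\otimes k(y))=0$ away from the closed point. The map from $\cG'$ to the formal group of $\hat A/B$ is finite. So Theorem \ref{gv}(a) gives $H^1(E\otimes k(y))=0$ when $y$ has height at most $\sigma-2$. Thus $E^1/E^0$ is torsion-free and injects into $E^2$, and $E$ is a minimal resolution of $M=H^2(E)$. The module $M$ has projective dimension $2$. Its localizations have projective dimension at most $1$ in height $\sigma-1$, and are free in smaller height. Theorem \ref{EG} gives $1-\sigma+u={\rm rk}\,M\ge\sigma-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cdf}]
By Theorem \ref{surfaces}(a) we may assume $q\ge3$. First let $k=\overline{\FF}_p$. If $\sigma=0$, the theorem follows from Proposition \ref{local}. If $0<\sigma<q$, then $u\ge\sigma-1$ by Proposition \ref{mult}, and Proposition \ref{local} gives $\chi\ge\sigma+d-2=q-2$. Let $\sigma=q$. By \eqref{serre}, $H^1(X,W_n\cO_X)$ has length $nq+O(1)$, while $H^2(X,W_n\cO_X)$ has length at least $nu$. Hence $\chi\ge1-q+u$, which is at least $q-2$ by Proposition \ref{mult}.

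For general $k$, spread $X$ out to a smooth projective family over an integral scheme $S$ of finite type over $\overline{\FF}_p$. After shrinking $S$, the fibers are minimal of general type with the same $\chi$, $q$ and $K^2$. We may also assume that $jK-H$ is effective on all fibers, for a relatively ample $H$ and some $j$. It suffices to find a closed fiber with no pencil of genus at least $2$.

Suppose that every closed fiber has such a pencil, of genus $b$ and with general fiber $F$. Then $b\le q$. Lemma \ref{psef}(a) gives $K\cdot F\le K^2$, and so $H\cdot F\le jK^2$. If the base curves are embedded tricanonically, the graphs of these pencils have finitely many Hilbert polynomials. Surjections from a fiber onto a smooth tricanonical curve with these Hilbert polynomials are parametrized by an $S$-scheme of finite type. Its image contains all closed points of $S$, hence the generic point. So $X$ maps onto a curve of genus at least $2$, a contradiction.
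\end{proof}

\section{On the classification of surfaces of general type with $\chi\le q-3$}
We first list the possibilities in all characteristics.

\begin{theorem}\label{trichotomy}
Let $X$ be a minimal surface of general type with $\chi\le q-3$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\chi=q-3$, and $X$ is the product of curves of genera $2$ and $q-2$;
\item[(ii)] $p\le3$, and $X$ has a pencil of genus $b\ge q-1$ with $g=2$ and $\gamma=1$;
\item[(iii)] $p\le7$, and $X$ has a pencil of genus $q$ with $g\le4$ and $\gamma=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{cdf}, $X$ has a pencil of genus $b\ge2$. If $\gamma\ge2$, Proposition \ref{fibered}(a) and \eqref{qbound} give
$$\chi\ge(b-1)(\gamma-1)=(b-2)(\gamma-2)+b+\gamma-3\ge q-3.$$
So equality holds throughout, $X$ is a product, and $b=2$ or $\gamma=2$. If $\gamma\le1$, then $\chi<b-1$ by \eqref{qbound}. Proposition \ref{fibered}(b),(c) bounds $g$, and Theorem \ref{surfaces}(b) then bounds $p$.
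\end{proof}

\begin{theorem}\label{main}
Let $X$ be a minimal surface of general type that satisfies one of the conditions {\rm (a)--(d)} of Theorem \ref{A}. Then $\chi\ge q-3$, with equality if and only if $X$ is the product of curves of genera $2$ and $q-2\ge2$.
\end{theorem}
\begin{proof}
Such a product has $\chi=q-3$. It remains to exclude cases (ii) and (iii) of Theorem \ref{trichotomy}. In case (iii), $p\le7$ and $X$ is uniruled, so none of (a)--(d) holds. In case (ii) only (c) and (d) need attention. Let $K$ be the function field of the base, $\bar F$ the geometric generic fiber and $\tilde F$ its normalization. The map from the genus one curve $\tilde F$ to $A_{\overline K}$ is nonconstant, and is a homomorphism up to translation.

Assume (d). Then this map has nonzero differential, so it is unramified. Hence $\tilde F\to\bar F$ is unramified. It is also bijective, because the generic fiber is regular. So it is an isomorphism, which contradicts $g\ne\gamma$.

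Assume (c), so that $p=3$. The curve $\tilde F$ is isogenous to an abelian subvariety of $A_{\overline K}$, so its $j$-invariant lies in $k$. On the other hand, over $K^{\rm sep}$ the canonical system makes the generic fiber a double cover of $\mathbb P^1$. By regularity, the branch sextic is square-free over $K^{\rm sep}$. Its irreducible factors are linear or purely inseparable cubics. As $\gamma=1$, there is exactly one cubic factor. So $\tilde F$ is branched at three $K^{\rm sep}$-rational points and at one point that is not $K^{\rm sep}$-rational. Their cross-ratio is not in $k$, and hence neither is $j(\tilde F)$. This is a contradiction.
\end{proof}

\begin{corollary}\label{chi1}
Let $X$ be a minimal surface of general type that is not uniruled, with $\chi=1$ and $q\ge4$. Then $X$ is a product of two curves of genus $2$.
\end{corollary}
\begin{proof}
Case (iii) of Theorem \ref{trichotomy} is excluded by assumption. In case (ii) we would have $b\ge3$, and Proposition \ref{fibered}(b) would give $\chi\ge2/\sqrt3>1$.
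\end{proof}

Finally we show that the bounds on $p$ are optimal. For $p=5$ and $p=7$ our examples are variants of Raynaud's surfaces \cite{Raynaud78}, which would serve equally well (see \cite{Gu16} and \cite{GSZ23} for their invariants).

\begin{proposition}\label{examples}
For each $p\le7$ there are minimal surfaces of general type with $\chi-q$ arbitrarily negative. They can be chosen non-uniruled if $p=3$, and of maximal Albanese dimension if $p=2$.
\end{proposition}
\begin{proof}
Let $Y\to\mathbb P^1$ be a pencil that is, near $t=0$, the following family of double covers of the projective $z$-line:
\begin{align*}
&v^2+(z^2+t)v=(z^2+t)^3+1&&(p=2),\\
&v^2=(z^3+t)(z^2+1)&&(p=3),\\
&v^2=z^p+t&&(p=5,7).
\end{align*}
For $p=2,3,5,7$ the pair $(g,\gamma)$ is $(2,1)$, $(2,1)$, $(2,0)$, $(3,0)$. Put $m=\max(p,3)$. The fiber over $0$ has a single singular point, at $z=0$. There $Y$ has formal coordinates $x,y$ with $t=y^2-x^m$. This is clear for odd $p$. For $p=2$, put $\xi=z^2+t$. Then the fibers map onto the elliptic curve $v^2+\xi v=\xi^3+1$, on which $d\xi$ has a single zero, of order $2$, at $\xi=0$. So formally $\xi$ is the sum of a square and the cube of a uniformizer $x$, which gives the claim.

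Let $C\to\mathbb P^1$ be the Artin--Schreier cover $w^p-w=t^{-e}$, where $e$ is large and prime to $p$. It is branched only over $0$, and its genus $b$ tends to infinity with $e$. Put $N=2b+2p-1$. By the Hurwitz formula, $dt$ vanishes to order $N-1$ at the point over $0$. So $p\nmid N$, and formally $t$ is the sum of a $p$-th power and $s^N$, for some uniformizer $s$. Hence $Y'=Y\times_{\mathbb P^1}C$ has a single singular point, with formal equation
$$y^2=x^m+s^N.$$
Let $\nu:X'\to Y'$ be a resolution. By Grauert--Riemenschneider vanishing for surfaces, and by Riemann--Roch on $C$,
$$\chi(\cO_{X'})=\chi(\cO_{Y'})-\len(\omega_{Y'}/\nu_*\omega_{X'}),\qquad\chi(\cO_{Y'})=(g-1)b+O(1).$$

Put $a=\lfloor N/2m\rfloor$ and substitute $x=s^{2a}x'$ and $y=s^{ma}y'$. The equation becomes $y'^2=x'^m+s^{N-2ma}$. The Poincar\'e residue $\omega$ that generates $\omega_{Y'}$ acquires a pole of order $(m-2)a$ along the reduced curve $s=0$. So every nontrivial linear combination of the forms $x^is^j\omega$ with $2ai+j<(m-2)a$ has a pole along that curve, and does not lie in $\nu_*\omega_{X'}$. There are $a(m-1)^2/4$ such forms. Therefore
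$$\chi(\cO_{X'})\le\Bigl(g-1-\frac{(m-1)^2}{4m}\Bigr)b+O(1).$$
For $p=2,3,5,7$ the coefficient of $b$ is $\frac23,\frac23,\frac15,\frac57$. Since $q(X')\ge b$, the difference $\chi-q$ tends to $-\infty$.

Every curve of geometric genus at most $1$ on $X'$ lies in a fiber over $C$, and the fibers have arithmetic genus $g\ge2$. As $q(X')\ge3$, the classification of surfaces shows that $X'$ is of general type. Let $X$ be its minimal model. For $p=3$ it is not uniruled, because $\gamma=1$. For $p=2$ it dominates the product of $C$ and an elliptic curve, so it has maximal Albanese dimension.
\end{proof}

\end{document}
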